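\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{A Sum of Squares Formula for Two-Row Macdonald Structure Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{abstract}
Let $f^{\lambda}_{\mu\nu}(q,t)$ be the structure constants of the
Macdonald polynomials, where $\nu$ has at most two rows and
$\lambda,\mu$ are arbitrary. We prove a formula which expresses these
constants through structure constants at $(q,t/q)$, with coefficients
that are positive multiples of explicit squares. It follows that their
non-negativity for all $0<q,t<1$, a case of the Macdonald analog of
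Stanley's positivity conjecture, is equivalent to their non-negativity
for $q\le t$. Corollaries include non-negativity on every curve
$t=q^{k/2}$, $k=1,2,\ldots$, and corresponding results for Jack
polynomials and for two-column factors.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The formula of Haglund, Haiman and Loehr \cite{HHL} gives the monomial
expansion of a Macdonald polynomial. A formula for the Schur expansion,
which those authors hoped for, has recently been announced in
\cite{GGQZ}. Much less is understood about the coefficients in
\begin{equation}\label{e:product}
P_{\mu}(x;q,t)\,P_{\nu}(x;q,t)
=\sum_{\lambda}f^{\lambda}_{\mu\nu}(q,t)\,P_{\lambda}(x;q,t).
\end{equation}
Stanley \cite{Sta89} conjectured that for Jack polynomials the scalar
product $\langle J_{\mu}J_{\nu},J_{\lambda}\rangle$ is a polynomial in
$\alpha$ with non-negative integer coefficients. Ben Dali and D'Adderio
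\cite{BD24} have formulated a version for Macdonald polynomials. We are
concerned with the numerical form of the problem: is
$f^{\lambda}_{\mu\nu}(q,t)\ge0$ for real $0<q,t<1$?

The answer is yes when $\nu$ is a row or a column, by the Pieri rules. It
is also yes in the Schur and zonal cases \cite{Mac95} and in the
Hall--Littlewood case \cite{Sch06}. Yip's general rule \cite{Yip12} has
signs. Cai and Jing \cite{CJ14} treat rectangular $\lambda$ and
$\nu=(2,1)$ for Jack polynomials. Triples with Littlewood--Richardson
coefficient $1$ are studied in \cite{Naq16,MW23,AM23}. Safonkin
\cite{Saf26} has announced a product formula for all such triples, and he
reports a formal proof of that case by Mickler, which we have not seen.
When $\nu$ has two rows the multiplicities are unbounded, and the
Pieri rules give only an alternating sum.

Our main result (Theorem~\ref{t:main}) is an identity of rational
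functions which lowers the exponent $\theta$ in $t=q^{\theta}$ by one. It
has the following consequences.

(i) Let $0<t<q<1$. Suppose that
$f^{\lambda}_{\mu,(m,m)}(q,t/q)\ge0$ whenever $\lambda/\mu$ is a
horizontal strip of size $2m$. Then $f^{\lambda}_{\mu\nu}(q,t)\ge0$ for
all $\lambda,\mu$ and all $\nu$ with at most two rows
(Theorem~\ref{t:descent}). Hence the two-row problem on the whole square
$0<q,t<1$ is equivalent to the problem on the triangle $q\le t$, and only
horizontal strips need be considered there.

(ii) If $t=q^{k/2}$ for a positive integer $k$, then all two-row
structure constants are non-negative (Theorem~\ref{t:half}). For even
$k$ they are strictly positive whenever the Littlewood--Richardson
coefficient is.

(iii) For Jack polynomials, two-row non-negativity passes from $1/\alpha$
to $1/\alpha+1$. It holds for every $\alpha=2/k$.

(iv) Exchanging $q$ and $t$ gives the same results when $\nu$ has at most
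two columns.

These results fall short of Stanley's conjecture, and also of its two-row
case. We obtain numerical inequalities, not positivity of polynomial
coefficients. In the remaining range $q<t<1$ we prove non-negativity only
at $t=q^{1/2}$.

The idea comes from Koornwinder \cite{Koo78}, who deduced positivity of
linearization coefficients of orthogonal polynomials from an addition
formula. The addition formula for Gegenbauer polynomials that passes from
a sphere to a sphere of dimension two less lowers their parameter by
one. Theorem~\ref{t:main} is an analog, for skew Macdonald polynomials in
two variables, of the average of that formula over the sphere. Encoding a
skew polynomial as a symmetric rational function of the contents of its
cells is a known device from the theory of shuffle algebras
\cite{FHHSY,GG23}. The function $S_{\theta}$ below is a specialization of
a $qq$-character of type $A_{1}$ \cite{Nek16}, and the sums $\Psi_{h}$ are
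of the kind studied by Kajihara \cite{Kaj04}. Our proofs use none of these
theories.

We follow the notation of \cite[Ch.~VI]{Mac95}, from which we need only
the following. For a cell $s$ of $\lambda$ with arm $a$ and leg $l$, put
$b_{\lambda}(s)=(1-q^{a}t^{l+1})/(1-q^{a+1}t^{l})$, and let
$b_{\lambda}=\prod_{s}b_{\lambda}(s)$. These numbers are positive for
$0<q,t<1$. By \cite[VI.7]{Mac95},
\begin{align}
\label{e:skew}
P_{\lambda/\mu}&=\sum_{\nu}\frac{b_{\mu}b_{\nu}}{b_{\lambda}}\,
f^{\lambda}_{\mu\nu}\,P_{\nu},\\
\label{e:branch}
P_{\lambda/\mu}(y_{1},y_{2})&=\sum_{\kappa}
\psi_{\kappa/\mu}\,\psi_{\lambda/\kappa}\,
y_{1}^{|\kappa/\mu|}y_{2}^{|\lambda/\kappa|}.
\end{align}
In \eqref{e:branch}, both $\kappa/\mu$ and $\lambda/\kappa$ are horizontal
strips. By \cite[VI (6.24)]{Mac95}, $\psi_{\kappa/\mu}$ is the product of
$b_{\mu}(s)/b_{\kappa}(s)$ over the cells $s$ whose row meets $\kappa/\mu$
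and whose column does not.

The formula is stated in \S\ref{formula} and related to structure
constants in \S\ref{skew}. Its proof, in \S\ref{proof}, checks that the
two sides obey the same recursion for their residues; \S\ref{rigid} shows
that this is enough, apart from one evaluation. Consequences (i)--(iv)
are derived in \S\S\ref{positivity}--\ref{two-column}.

\section{The formula}
\label{formula}

Fix $0<q<1$ and write $t=q^{\theta}$. Put
\[
[u]=\frac{q^{-u/2}-q^{u/2}}{q^{-1/2}-q^{1/2}},\qquad
(u)_{k}=[u][u+1]\cdots[u+k-1],\qquad
\qbin{n}{k}=\frac{(1)_{n}}{(1)_{k}(1)_{n-k}}.
\]
Thus $[-u]=-[u]$, $[1]=1$, and $[u]$ has the sign of $u$. Define
\begin{equation}\label{e:g}
g(d)=\frac{[d+1]}{[d]},\qquad
\zeta_{\theta}(d)=g(d)\,g(-d-\theta)
=\frac{[d+1][d+\theta-1]}{[d][d+\theta]}.
\end{equation}
These are rational functions of $q^{d}$. We will often use the relations
\begin{equation}\label{e:relations}
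g(-1)=0,\qquad g(u-1)\,g(-u)=1,\qquad
\zeta_{\theta}(-d-\theta)=\zeta_{\theta}(d).
\end{equation}

Let $\theta\notin\ZZ$. For a set of variables
$X=\{c_{1},\ldots,c_{n}\}$, define
\begin{equation}\label{e:S}
S_{\theta}(X;y)=\sum_{X=U\sqcup V}y^{|U|-|V|}
\prod_{u\in U,\,v\in V}\zeta_{\theta}(v-u).
\end{equation}
A \emph{string} is a set of the form $\{c,c+1,\ldots,c+n-1\}$. If $X$ is
a string, a term of \eqref{e:S} vanishes unless $U$ is an initial segment
of $X$. The surviving products telescope, and $S_{\theta}(X;y)$ becomes
the monic Rogers polynomial
\begin{equation}\label{e:R}
R_{n}(y)=\sum_{k=0}^{n}\qbin{n}{k}
\frac{(\theta)_{k}(\theta)_{n-k}}{(\theta)_{n}}\,y^{2k-n}.
\end{equation}
The $R_{n}$ are a basis of the Laurent polynomials invariant under
$y\mapsto y^{-1}$. Lemma~\ref{l:S} shows that $S_{\theta}(X;y)$ is always
invariant, so the following makes sense.

\begin{defn}\label{d:F}
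Let $F_{\theta,\ell}(X)$ be the coefficient of $R_{\ell}(y)$ in
$S_{\theta}(X;y)$, and put $F_{\theta}(X)=F_{\theta,0}(X)$.
\end{defn}

By parity, $F_{\theta}(X)=0$ if $|X|$ is odd. For disjoint sets $A,B,C$
with $|A|=|C|$ and an integer $h\ge0$, define
\begin{multline}\label{e:w}
w(A,B,C)=\prod_{a\in A,\,b\in B}g(b-a)\prod_{b\in B,\,c\in C}g(c-b)\\
\times\prod_{a\in A,\,c\in C}g(c-a)\,g(c-a+\theta-1)
\end{multline}
and
\begin{equation}\label{e:Psi}
\Psi_{h}(A,C)=\sum_{C=J\sqcup K}
\frac{(-1)^{|K|}\,[\theta]}{[\theta+h+|K|]}
\prod_{a\in A,\,j\in J}g(a-j-\theta)\prod_{j\in J,\,k\in K}g(j-k).
\end{equation}

\begin{thm}\label{t:main}
If $\theta\notin\ZZ$ and $|X|$ is even, then
\begin{equation}\label{e:main}
F_{\theta}(X)=\sum_{\substack{X=A\sqcup B\sqcup C\\ |A|=|C|}}
w(A,B,C)\;\Psi_{|B|/2}(A,C)^{2}\;F_{\theta-1}(B).
\end{equation}
\end{thm}

For example, take $X=\{0,d\}$ and let $q\to1$, so that $[u]=u$. Then
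\[
F_{\theta}(X)=\frac{2}{\theta+1}\cdot\frac{d^{2}-1}{d^{2}-\theta^{2}}.
\]
The right-hand side of \eqref{e:main} has three terms. They are
\[
\frac{(d+1)(d-1)^{2}}{(\theta+1)^{2}\,d\,(d+\theta)(d+\theta-1)},
\]
the same expression with $d$ replaced by $-d$, and
$\theta^{2}(\theta+1)^{-2}F_{\theta-1}(X)$. At $d=4$, $\theta=2$, the
identity reads $\frac56=\frac1{24}+\frac{25}{72}+\frac49$.

\section{Skew polynomials in two variables}
\label{skew}

In this section $\theta>0$. The \emph{content} of the cell in row $i$ and
column $j$ is $j-\theta i$.

\begin{defn}\label{d:strip}
A \emph{$\theta$-strip} is a set of real numbers
$X=\{c_{1}<\cdots<c_{n}\}$ in which each difference $c_{i+1}-c_{i}$ is
either $1$ or of the form $m+l\theta$ with integers $m,l\ge1$. Its
\emph{rows} are its maximal strings. A decomposition
$X=X_{1}\sqcup X_{2}\sqcup\cdots$ is \emph{ordered} if, within each row,
the elements of $X_{i}$ precede those of $X_{j}$ whenever $i<j$.
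\end{defn}

Up to translation, the $\theta$-strips are exactly the sets of contents
of horizontal strips. Indeed, a difference $m+l\theta$ records a step of
$m$ columns and $l$ rows. Elements in different rows of a $\theta$-strip
differ by at least $1+\theta$.

Suppose $\theta\notin\ZZ$ and $X$ is a $\theta$-strip. Then no factor in
\eqref{e:S} has a pole at $X$, and each term that is not ordered contains
the factor $\zeta_{\theta}(-1)=0$. So we may restrict \eqref{e:S} to
ordered decompositions. In the restricted sum, every argument $d$ of
$\zeta_{\theta}$ satisfies $d\ge1$ or $d\le-1-\theta$. The sum is therefore
continuous in $\theta>0$ when the integers $m,l$ are held fixed. We use it
to define $S_{\theta}(X;y)$ and $F_{\theta,\ell}(X)$ on $\theta$-strips for
positive integers $\theta$ as well.

Call a cell of $\lambda/\mu$ \emph{single} if it is the only cell of
$\lambda/\mu$ in its column. Let $X(\lambda/\mu)$ be the set of contents of
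the single cells. Single cells in the same row occupy consecutive columns,
so $X(\lambda/\mu)$ is a $\theta$-strip.

\begin{prop}\label{p:skew}
If some column of $\lambda/\mu$ has more than two cells, then
$P_{\lambda/\mu}(y,y^{-1})=0$. Otherwise there is a constant $\gamma>0$
such that
\begin{equation}\label{e:skew-S}
P_{\lambda/\mu}(y,y^{-1})=\gamma\,S_{\theta}(X(\lambda/\mu);y).
\end{equation}
\end{prop}

\begin{proof}
The first assertion is clear from \eqref{e:branch}. For the second, let
$\kappa/\mu$ be a horizontal strip, and for columns $i<j$ put
$e_{ij}=j-i+\theta(\mu'_{i}-\mu'_{j})$. Suppose column $j$ meets the strip
and column $i$ does not. Adding the cell in column $j$ raises the arm of
$s=(\mu'_{j}+1,i)$ from $j-i-1$ to $j-i$, and its leg stays equal to
$\mu'_{i}-\mu'_{j}-1$. With $e=e_{ij}$, the value of $b(s)$ before this
step divided by its value afterwards is
\[
\frac{(1-q^{e-1})(1-q^{e+1-\theta})}{(1-q^{e-\theta})(1-q^{e})}
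=\zeta_{\theta}(-e).
\]
Hence $\psi_{\kappa/\mu}$ is the product of $\zeta_{\theta}(-e_{ij})$ over
all such pairs $i<j$.

The terms of \eqref{e:branch} are the semistandard fillings of
$\lambda/\mu$ by $1$ and $2$. A column of length two must contain both
letters, and this imposes no condition on the neighboring columns. So the
fillings correspond to the ordered decompositions
$X(\lambda/\mu)=U\sqcup V$, where $U$ records the single cells filled
with $1$.

Let $T_{i}\subseteq\{1,2\}$ be the set of letters in column $i$, and write
$e=e_{ij}$. The contribution of a pair $i<j$ to
$\psi_{\kappa/\mu}\psi_{\lambda/\kappa}$ is as follows.
\[
\begin{array}{c|cccc}
 & T_{j}=\emptyset & T_{j}=\{1\} & T_{j}=\{2\} & T_{j}=\{1,2\}\\ \hline
T_{i}=\emptyset & 1 & \zeta_{\theta}(-e) & \zeta_{\theta}(-e)
 & \zeta_{\theta}(-e)\zeta_{\theta}(\theta-e)\\
T_{i}=\{1\} & 1 & 1 & \zeta_{\theta}(-e-\theta) & \zeta_{\theta}(-e)\\
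T_{i}=\{2\} & 1 & \zeta_{\theta}(-e) & 1 & \zeta_{\theta}(-e)\\
T_{i}=\{1,2\} & 1 & 1 & 1 & 1
\end{array}
\]
It depends on the filling only when both columns contain single cells.
In that case $e$ is the difference of their contents. Since
$\zeta_{\theta}(-e-\theta)=\zeta_{\theta}(e)$, such a pair contributes
$\zeta_{\theta}(v-u)$ if it consists of $u\in U$ and $v\in V$, and $1$
otherwise. This proves \eqref{e:skew-S}. The constant $\gamma$ is the weight
of the filling with $V=\emptyset$, so it is positive.
\end{proof}

Taking $\mu=\emptyset$ gives $P_{\nu}(y,y^{-1})=R_{\nu_{1}-\nu_{2}}(y)$ when
$\nu$ has at most two rows. Comparison with \eqref{e:skew} now yields the
following.

\begin{cor}\label{c:dictionary}
Let $\nu$ have at most two rows, with $|\nu|=|\lambda/\mu|$. If some column
of $\lambda/\mu$ has more than two cells, then $f^{\lambda}_{\mu\nu}=0$.
Otherwise $f^{\lambda}_{\mu\nu}(q,q^{\theta})$ is a positive multiple of
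$F_{\theta,\nu_{1}-\nu_{2}}(X(\lambda/\mu))$.
\end{cor}

\section{A rigidity lemma}
\label{rigid}

Let $\theta\notin\ZZ$, and put $x_{i}=q^{c_{i}}$.

\begin{defn}\label{d:family}
A \emph{$\theta$-family} is a rule $G$ assigning to each $n\ge0$ a
symmetric rational function $G(c_{1},\ldots,c_{n})$ of
$x_{1},\ldots,x_{n}$, subject to two conditions.
\begin{itemize}
\item[(F1)] As a function of any one variable $x_{i}$, it is finite at $0$
and $\infty$. Its only poles are at the points $x_{i}=t^{\pm1}x_{j}$, and
they are at most simple.
\item[(F2)] As $\beta-\alpha\to-\theta$,
\[
[\beta-\alpha+\theta]\;G(Y\cup\{\alpha,\beta\})\longrightarrow
-g(-\theta)\prod_{c\in Y}\zeta_{\theta}(c-\alpha)\cdot G(Y).
\]
\end{itemize}
\end{defn}

\begin{lemma}\label{l:rigid}
Two $\theta$-families are equal if they agree on a string of each length
$n\ge0$.
\end{lemma}

\begin{proof}
Let $G$ be their difference, and assume by induction that $G$ vanishes in
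fewer than $n$ variables. By (F2), the function in $n$ variables has no
poles. By (F1), it is constant in each variable. It vanishes on a string,
so it is zero.
\end{proof}

We will use several times that a symmetric rational function with at most
a simple pole along $x_{i}=x_{j}$ has no pole there.

\begin{lemma}\label{l:S}
The functions $S_{\theta}(X;y)$ form a $\theta$-family, and
$S_{\theta}(X;y)=S_{\theta}(X;y^{-1})$. Consequently $F_{\theta}$ is the
unique $\theta$-family which equals $1$ on the empty set and $0$ on every
non-empty string.
\end{lemma}

\begin{proof}
Condition (F1) follows from \eqref{e:S} and the observation just made.
In (F2), only the terms with $\alpha\in U$ and $\beta\in V$ contribute, and
\[
[\beta-\alpha+\theta]\,\zeta_{\theta}(\beta-\alpha)\longrightarrow-g(-\theta).
\]
An element $c\in Y$ contributes $\zeta_{\theta}(c-\alpha)$ if $c\in V$. It
contributes $\zeta_{\theta}(\beta-c)$ if $c\in U$, and this has the same
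value by \eqref{e:relations}. So (F2) holds.

The families $S_{\theta}(X;y)$ and $S_{\theta}(X;y^{-1})$ agree on strings
by \eqref{e:R}, so they are equal. Finally, $F_{\theta}$ is obtained from
$S_{\theta}$ by a linear functional in $y$ which does not depend on $X$.
\end{proof}

\section{Proof of the formula}
\label{proof}

Both sides of \eqref{e:main} are continuous in $\theta\notin\ZZ$, so we may
assume $2\theta\notin\ZZ$. Let $G(X)$ be the right-hand side, and put
$G(X)=0$ for odd $|X|$. Clearly $G(\emptyset)=1$. By Lemma~\ref{l:S}, it is
enough to show that $G$ is a $\theta$-family which vanishes on non-empty
strings.

The function $G$ is symmetric, and it is finite at $0$ and $\infty$ in each
variable. Its possible poles are where two variables differ by $0$,
$\pm(\theta-1)$ or $\pm\theta$; by our assumption these five numbers are
distinct. The function $\Psi_{h}(A,C)$ is symmetric in $C$, so it has no
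pole where two variables coincide. Neither does $F_{\theta-1}(B)$. Thus each
term of $G$ has at most a simple pole there, coming from $w$, and $G$ has
none.

In the next two subsections $X=Y\cup\{\alpha,\beta\}$, and $(A,B,C)$ is a
decomposition of $Y$ with $|A|=|C|$. We put $h=|B|/2$,
$A^{+}=A\cup\{\alpha\}$ and $C^{+}=C\cup\{\beta\}$. Products over $a,b,c$
range over $A,B,C$.

\subsection{There is no pole at distance $\theta-1$}

Let $\varepsilon=\beta-\alpha+\theta-1$ tend to $0$. The singular terms of
$G(X)$ are those indexed by $(A^{+},B,C^{+})$ and by
$(A,B\cup\{\alpha,\beta\},C)$. Their poles are simple. We show that they
cancel in pairs.

At $\varepsilon=0$, a term of $\Psi_{h}(A^{+},C^{+})$ with $\beta\in J$
contains the factor $g(\alpha-\beta-\theta)=g(-1)=0$. So we may take
$\beta\in K$. Each $j\in J$ then acquires the extra factor
\[
g(\alpha-j-\theta)\,g(j-\beta)=g(\beta-j-1)\,g(j-\beta)=1.
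\]
Hence
\begin{equation}\label{e:Psi-shift}
\Psi_{h}(A^{+},C^{+})\big|_{\varepsilon=0}=-\Psi_{h+1}(A,C).
\end{equation}
Set
\[
\Pi=\prod_{a}g(\alpha-a)g(\beta-a)\prod_{b}g(b-\alpha)g(\beta-b)
\prod_{c}g(c-\alpha)g(c-\beta).
\]
Since $[\varepsilon]g(\varepsilon)\to1$, definition \eqref{e:w} gives
\[
[\varepsilon]\,w(A^{+},B,C^{+})\longrightarrow g(1-\theta)\,\Pi\,w(A,B,C).
\]

For the other term we apply (F2) to the $(\theta-1)$-family
$F_{\theta-1}$. At $\varepsilon=0$ we have
$\zeta_{\theta-1}(b-\alpha)=g(b-\alpha)g(\beta-b)$, and therefore
\begin{multline*}
[\varepsilon]\,w(A,B\cup\{\alpha,\beta\},C)\,
F_{\theta-1}(B\cup\{\alpha,\beta\})\\
\longrightarrow-g(1-\theta)\,\Pi\,w(A,B,C)\,F_{\theta-1}(B).
\end{multline*}
This term carries the factor $\Psi_{h+1}(A,C)^{2}$. By
\eqref{e:Psi-shift}, the two residues are opposite.

\subsection{The residue at distance $\theta$}

Now let $\varepsilon=\beta-\alpha+\theta$ tend to $0$. Only the terms
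indexed by $(A^{+},B,C^{+})$ are singular. In $\Psi_{h}(A^{+},C^{+})$ the
pole comes from the terms with $\beta\in J$, through the factor
$g(-\varepsilon)$. In such a term each $a$ acquires the extra factor
$g(a-\beta-\theta)\to g(a-\alpha)$. Each $c$ acquires a factor tending to
$g(\beta-c)$, whether it lies in $J$ or in $K$. Thus
\begin{equation}\label{e:Psi-res}
[\varepsilon]\,\Psi_{h}(A^{+},C^{+})\longrightarrow
-\prod_{a}g(a-\alpha)\prod_{c}g(\beta-c)\cdot\Psi_{h}(A,C).
\end{equation}
The weight has a simple zero, coming from
$g(\varepsilon-1)=[\varepsilon]/[\varepsilon-1]$:
\begin{multline}\label{e:w-zero}
\frac{w(A^{+},B,C^{+})}{[\varepsilon]}\longrightarrow
-g(-\theta)\,w(A,B,C)\prod_{a}g(\beta-a)g(\alpha-a-1)\\
\times\prod_{b}g(b-\alpha)g(\beta-b)\prod_{c}g(c-\alpha)g(c-\beta-1).
\end{multline}
So $w\Psi^{2}$ has at most a simple pole, which completes the proof of
(F1).

Multiply \eqref{e:w-zero} by the square of \eqref{e:Psi-res} and use
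$g(u-1)g(-u)=1$. Every element $z$ of $Y$, in whichever part it lies, is
left with the factor
\[
g(z-\alpha)\,g(\beta-z)=\zeta_{\theta}(z-\alpha).
\]
Summing over $(A,B,C)$ gives (F2).

\subsection{Evaluation on a string}

Let $X=\{0,1,\ldots,2r-1\}$ with $r\ge1$. No factor in \eqref{e:main} has
a pole at $X$. The weight $w(A,B,C)$ vanishes unless the decomposition is
ordered. Then $B$ is a string, so $F_{\theta-1}(B)=0$ unless $B$ is empty.
It remains to show that $\Psi_{0}(A,C)=0$ for $A=\{0,\ldots,r-1\}$ and
$C=\{r,\ldots,2r-1\}$.

A term of \eqref{e:Psi} vanishes unless $K$ is an initial segment of $C$,
say of size $k$. In that case the product over $J\times K$ is
$\qbin{r}{k}$. For $j=r+i$, the product over $a\in A$ telescopes to
$[\theta+i]/[\theta+r+i]$. Therefore
\begin{align*}
\Psi_{0}(A,C)&=\sum_{k=0}^{r}(-1)^{k}\qbin{r}{k}
\frac{[\theta]}{[\theta+k]}\prod_{i=k}^{r-1}\frac{[\theta+i]}{[\theta+r+i]}\\
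&=\frac{[\theta]}{(\theta+r)_{r}}\sum_{k=0}^{r}(-1)^{k}\qbin{r}{k}
(\theta+k+1)_{r-1}.
\end{align*}
As a function of $k$, the product $(\theta+k+1)_{r-1}$ is a linear
combination of the powers $z^{k}$ with $z=q^{(r-1)/2-i}$, $0\le i\le r-1$.
By the $q$-binomial theorem,
\[
\sum_{k=0}^{r}(-1)^{k}\qbin{r}{k}z^{k}
=\prod_{i=0}^{r-1}\bigl(1-zq^{i-(r-1)/2}\bigr),
\]
and this vanishes at each such $z$. Theorem~\ref{t:main} is proved. \qed

\section{Positivity}
\label{positivity}

We first show that $F_{\theta}$ controls all the coefficients
$F_{\theta,\ell}$.

\begin{lemma}\label{l:far}
Let $\theta>0$ and let $X$ be a $\theta$-strip. Let $Z_{m}$ be the string
of length $\ell$ which starts at distance $m+\theta$ to the right of $X$.
Then
\[
\lim_{m\to\infty}F_{\theta}(X\cup Z_{m})=N_{\ell}\,F_{\theta,\ell}(X),
\]
where $N_{\ell}>0$ depends only on $\ell$, $q$ and $\theta$.
\end{lemma}

\begin{proof}
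Since $\zeta_{\theta}(d)\to1$ as $d\to\pm\infty$, we have
$S_{\theta}(X\cup Z_{m};y)\to S_{\theta}(X;y)R_{\ell}(y)$. The Pieri rule in
two variables reads $(y+y^{-1})R_{0}=R_{1}$ and, for $j\ge1$,
\[
(y+y^{-1})R_{j}=R_{j+1}+\beta_{j}R_{j-1},\qquad
\beta_{j}=\frac{[j][j+2\theta-1]}{[j+\theta][j+\theta-1]}>0.
\]
This three-term recurrence implies that the coefficient of $R_{0}$ in
$R_{j}R_{\ell}$ is $\delta_{j\ell}\,\beta_{1}\cdots\beta_{\ell}$.
\end{proof}

\begin{prop}\label{p:terms}
Let $X$ be a $\theta$-strip of even size, with $\theta>1$ or $\theta=1/2$.
Then \eqref{e:main} holds at $X$ with the sum restricted to ordered
decompositions. In every term $w(A,B,C)>0$ and $\Psi_{|B|/2}(A,C)$ is a
real number. If $\theta>1$, then $B$ is a $(\theta-1)$-strip.
\end{prop}

\begin{proof}
First let $\theta\notin\ZZ$. Two elements of $X$ differ by a non-zero
integer or by at least $1+\theta$, so no factor in \eqref{e:main} has a
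pole at $X$. A decomposition that is not ordered contributes the factor
$g(-1)=0$ to $w$.

In an ordered decomposition, each difference $d=b-a$, $c-b$ or $c-a$
satisfies $d\ge1$ or $d\le-1-\theta$. Hence $d+\theta-1$ is positive or at
most $-2$. Since $g(u)>0$ for $u>0$ and for $u<-1$, we get $w>0$.

The set $B$ meets each row of $X$ in a string, possibly empty. Consecutive
elements of $B$ from different rows differ by
\[
m+l\theta=(m+l)+l(\theta-1)
\]
for some $m,l\ge1$. So $B$ is a $(\theta-1)$-strip when $\theta>1$.

In an ordered term, the numbers $a-c-\theta$ are at most $-1-\theta$ or at
least $1$. Thus the ordered terms are continuous in $\theta>1$ when the
integers $m,l$ of Definition~\ref{d:strip} are held fixed. The case of
integer $\theta$ follows.
\end{proof}

\begin{thm}\label{t:descent}
Let $0<t<q<1$. Assume that $f^{\lambda}_{\mu,(m,m)}(q,t/q)\ge0$ for all $m$
and all horizontal strips $\lambda/\mu$ of size $2m$. Then
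$f^{\lambda}_{\mu\nu}(q,t)\ge0$ for all $\lambda,\mu$ and all $\nu$ with at
most two rows.
\end{thm}

\begin{proof}
Here $\theta>1$. By Corollary~\ref{c:dictionary}, the assumption says that
$F_{\theta-1}\ge0$ on all $(\theta-1)$-strips. Proposition~\ref{p:terms}
then gives $F_{\theta}\ge0$ on all $\theta$-strips. By Lemma~\ref{l:far},
every $F_{\theta,\ell}$ is non-negative on $\theta$-strips.
Corollary~\ref{c:dictionary} completes the proof.
\end{proof}

\begin{cor}\label{c:equivalent}
Fix $0<q<1$. The following are equivalent.
\begin{itemize}
\item[(a)] $f^{\lambda}_{\mu\nu}(q,t)\ge0$ for all $0<t<1$, all
$\lambda,\mu$, and all $\nu$ with at most two rows.
\item[(b)] $f^{\lambda}_{\mu,(m,m)}(q,t)\ge0$ for all $q\le t<1$ and all
horizontal strips $\lambda/\mu$ of even size $2m$.
\end{itemize}
\end{cor}

\begin{proof}
Clearly (a) implies (b). Conversely, (b) gives (a) for $q\le t<1$, by
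Lemma~\ref{l:far} and Corollary~\ref{c:dictionary}. For smaller $t$, choose
$k$ with $q\le t/q^{k}<1$ and apply Theorem~\ref{t:descent} $k$ times.
\end{proof}

\section{Half-integer specialization}
\label{half}

The recursion \eqref{e:main} can be started at $\theta=-1/2$, where
$F_{\theta}$ is a product.

\begin{lemma}\label{l:base}
For even $n$,
\begin{equation}\label{e:base}
F_{-1/2}(c_{1},\ldots,c_{n})=[1/2]^{-n}\prod_{i<j}\eta(c_{j}-c_{i}),
\qquad
\eta(d)=\frac{[d+1][d-1]}{[d+\frac12][d-\frac12]}.
\end{equation}
\end{lemma}

\begin{proof}
Extend the right-hand side by zero to odd $n$. It is symmetric, because
$\eta$ is even, and it satisfies (F1). Condition (F2) follows from
\[
\eta(d)\,\eta(d-\tfrac12)=\zeta_{-1/2}(d),\qquad
\lim_{d\to1/2}\frac{[d-\frac12]\,\eta(d)}{[1/2]^{2}}
=-\frac{[3/2]}{[1/2]}=-g(\tfrac12).
\]
It equals $1$ on the empty set, and it vanishes on other strings since
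$\eta(1)=0$. Now apply Lemma~\ref{l:S}.
\end{proof}

\begin{thm}\label{t:half}
Let $0<q<1$, let $k$ be a positive integer, and let $\nu$ have at most two
rows. Then $f^{\lambda}_{\mu\nu}(q,q^{k/2})\ge0$ for all $\lambda,\mu$. If
$k$ is even and the Littlewood--Richardson coefficient
$c^{\lambda}_{\mu\nu}$ is non-zero, the inequality is strict.
\end{thm}

\begin{proof}
We have $\eta(d)\ge0$ for $|d|\ge1$. Hence $F_{-1/2}(B)\ge0$ for every
subset $B$ of a $\frac12$-strip, and Proposition~\ref{p:terms} gives
$F_{1/2}\ge0$ on $\frac12$-strips. With Lemma~\ref{l:far} and
Corollary~\ref{c:dictionary}, this settles $k=1$. For $k=2$ we have
$f^{\lambda}_{\mu\nu}(q,q)=c^{\lambda}_{\mu\nu}$. Theorem~\ref{t:descent}
passes from $k$ to $k+2$.

For strictness, let $\theta\ge2$ be an integer. All terms in
Proposition~\ref{p:terms} are now known to be non-negative. Keeping only
the term with $A=C=\emptyset$ gives
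\[
F_{\theta}(X)\ge\frac{[\theta]^{2}}{[\theta+|X|/2]^{2}}\,F_{\theta-1}(X).
\]
Apply this to $X\cup Z_{m}$ and use Lemma~\ref{l:far} at $\theta$ and at
$\theta-1$. We find that $F_{\theta-1,\ell}(X)>0$ implies
$F_{\theta,\ell}(X)>0$. So it suffices to have $F_{1,\ell}(X)>0$, where
$\ell=\nu_{1}-\nu_{2}$ and $X=X(\lambda/\mu)$ is formed with the parameter
$k/2$. Since $\zeta_{1}=1$, the polynomial $S_{1}(X;y)$ depends only on the
lengths of the rows of $X$, and these do not depend on the parameter.
By Corollary~\ref{c:dictionary} at $\theta=1$, we have $F_{1,\ell}(X)>0$
when $c^{\lambda}_{\mu\nu}>0$.
\end{proof}

\begin{remark}
For odd $k$, iterating \eqref{e:main} down to \eqref{e:base} writes
$F_{k/2}(X)$ as an explicit sum in which each term is a non-negative
product times a square.
\end{remark}

\section{Jack specialization}
\label{Jack}

The Jack polynomials with parameter $\alpha=1/\theta$ are the limits of
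$P_{\lambda}(x;q,q^{\theta})$ as $q\to1$ \cite[VI.10]{Mac95}. In this limit
$[u]\to u$. The identities \eqref{e:main} and \eqref{e:skew-S} pass to the
limit, and the inequalities used in \S\S\ref{positivity}--\ref{half} remain
true, strict ones included. For $\alpha>0$, the scalar product
$\langle J_{\mu}J_{\nu},J_{\lambda}\rangle$ is a positive multiple of the
limit of $f^{\lambda}_{\mu\nu}$. We obtain the following.

\begin{cor}\label{c:Jack}
Say that $\alpha>0$ is \emph{two-row positive} if
$\langle J^{(\alpha)}_{\mu}J^{(\alpha)}_{\nu},J^{(\alpha)}_{\lambda}\rangle\ge0$
for all $\lambda,\mu$ and all $\nu$ with at most two rows. If $\alpha$ is
two-row positive, then so is $\alpha/(1+\alpha)$. Every $\alpha=2/k$, with
$k$ a positive integer, is two-row positive. If every $\alpha\ge1$ is
two-row positive, then so is every $\alpha>0$.
\end{cor}

\section{Two-column case}
\label{two-column}

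Macdonald's duality \cite[VI (5.1)]{Mac95} gives
\[
f^{\lambda}_{\mu\nu}(q,t)=
\frac{b_{\lambda}(q,t)}{b_{\mu}(q,t)\,b_{\nu}(q,t)}\;
f^{\lambda'}_{\mu'\nu'}(t,q),
\]
and the factor in front is positive. Transposing Theorems~\ref{t:descent}
and~\ref{t:half} yields our last result.

\begin{cor}\label{c:two-column}
Let $0<q<t<1$. If the structure constants in which $\nu$ has at most two
columns are all non-negative at $(q/t,t)$, then they are all non-negative
at $(q,t)$. For every positive integer $k$, they are non-negative on the
curve $q=t^{k/2}$, $0<t<1$, and for Jack polynomials with $\alpha=k/2$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AM23}
P.~Alexandersson and R.~Mickler, \emph{New cases of the strong Stanley
conjecture}, arXiv:2309.13870.

\bibitem{BD24}
H.~Ben Dali and M.~D'Adderio, \emph{Macdonald characters from a new formula
for Macdonald polynomials}, arXiv:2404.03904.

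\bibitem{CJ14}
W.~Cai and N.~Jing, \emph{Jack vertex operators and realization of Jack
functions}, J. Algebraic Combin. \textbf{39} (2014), 53--74.

\bibitem{FHHSY}
B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and S.~Yanagida,
\emph{A commutative algebra on degenerate $\mathbb{CP}^{1}$ and Macdonald
polynomials}, J. Math. Phys. \textbf{50} (2009), 095215.

\bibitem{GG23}
A.~Garbali and A.~Gunna, \emph{Shuffle algebras, lattice paths and
Macdonald functions}, arXiv:2312.06138.

\bibitem{GGQZ}
F.~Gu, P.~L. Guo, D.~Qiu and M.~Zhang, \emph{A combinatorial formula for
modified $(q,t)$-Kostka polynomials}, arXiv:2612.31157.

\bibitem{HHL}
J.~Haglund, M.~Haiman and N.~Loehr, \emph{A combinatorial formula for
Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

\bibitem{Kaj04}
Y.~Kajihara, \emph{Euler transformation formula for multiple basic
hypergeometric series of type $A$ and some applications}, Adv. Math.
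\textbf{187} (2004), 53--97.

\bibitem{Koo78}
T.~H. Koornwinder, \emph{Positivity proofs for linearization and connection
coefficients of orthogonal polynomials satisfying an addition formula},
J. London Math. Soc. (2) \textbf{18} (1978), 101--114.

\bibitem{Mac95}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{MW23}
K.~Matveev and Y.~Wei, \emph{Factorization of certain Macdonald
Littlewood--Richardson coefficients}, arXiv:2301.06500.

\bibitem{Naq16}
Y.~Naqvi, \emph{A product formula for certain Littlewood--Richardson
coefficients for Jack and Macdonald polynomials}, J. Algebraic Combin.
\textbf{44} (2016), 603--643.

\bibitem{Nek16}
N.~Nekrasov, \emph{BPS/CFT correspondence: non-perturbative Dyson--Schwinger
equations and $qq$-characters}, J. High Energy Phys. (2016), no.~3, 181.

\bibitem{Saf26}
N.~Safonkin, \emph{Remarks on Stanley's conjecture for Macdonald
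polynomials}, arXiv:2612.37640.

\bibitem{Sch06}
C.~Schwer, \emph{Galleries, Hall--Littlewood polynomials, and structure
constants of the spherical Hecke algebra}, Int. Math. Res. Not. (2006),
Art. ID 75395.

\bibitem{Sta89}
R.~P. Stanley, \emph{Some combinatorial properties of Jack symmetric
functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem{Yip12}
M.~Yip, \emph{A Littlewood--Richardson rule for Macdonald polynomials},
Math. Z. \textbf{272} (2012), 1259--1290.

\end{thebibliography}

\end{document}
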